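\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\hf}{\tfrac12}

\title{A Bochner Theorem for Second Order\\ Dunkl Shift Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second order Dunkl shift operators that have an infinite sequence of orthogonal polynomials as eigenfunctions are classified, with no assumption on the spectrum or on positivity. Apart from the operators of first order and those without reflections, they fall into ten families, whose weights are products of gamma functions. Three families give the Bannai--Ito, complementary Bannai--Ito and dual $-1$ Hahn polynomials. The other seven appear to be new, and one of them contains infinite positive-definite sequences. For operators of arbitrary order, the orthogonality functional is shown to be a rational modification of a classical discrete, continuous dual Hahn or Wilson functional, unless the diagonal recurrence coefficients have period two.

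\medskip\noindent
\emph{Key words:} Bannai--Ito polynomials; Dunkl operators; Bochner theorem; Krall polynomials
\end{abstract}

\section{Introduction}

The $-1$ orthogonal polynomials (OPs), which arise from the $q$-Askey scheme as $q\to-1$, solve two spectral problems. One is the recurrence relation
\[
xP_n(x)=P_{n+1}(x)+\beta_nP_n(x)+\upsilon_nP_{n-1}(x).
\]
The other is an equation $LP_n=\lambda_nP_n$ in which $L$ involves the reflection $R\varphi(x)=\varphi(-x)$. A theorem of Bochner type fixes the shape of $L$ and lists the OPs that can occur. Such theorems are classical for second order differential and difference operators \cite{Bochner,Lancaster}. The differential problem of arbitrary order was recently solved by Castillo and Shapiro \cite{CS}.

With reflections, the known classifications concern operators of first order. Vinet and Zhedanov treated the differential case \cite{VZ}. Tsujimoto, Vinet and Zhedanov showed that the first order Dunkl shift operators with distinct eigenvalues lead to the Bannai--Ito (BI) polynomials \cite{TVZ}. On the BI grid these operators give three-term difference equations, in agreement with Leonard duality \cite{BI}.

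Second order operators give five-term equations. One was found for the dual $-1$ Hahn polynomials in \cite{dual}. Genest, Vinet and Zhedanov then proved that the complementary Bannai--Ito (CBI) polynomials are eigenfunctions of a one-parameter family $\mathcal D_\alpha$ of such operators \cite{GVZ}. Later work has described continuous versions \cite{PVZ}, unconventional truncations \cite{para}, and constructions by Darboux transformations and quadratic substitutions \cite{VS,CG}. To my knowledge, it has not been determined which OPs satisfy a five-term equation of this kind.

This paper answers that question. Every second order Dunkl shift operator that contains both shifts and reflections and has OP eigenfunctions belongs to one of ten explicit families, and all ten occur. The weights are
\begin{equation}\label{weight}
w(x)=\sin(2\pi x)\prod_{i=1}^{t}\Gamma(\rho_i-x)\,\Gamma(\rho_i+m_i+x),\qquad t\in\{3,4\},
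\end{equation}
where the integer vector $\bm=(m_1,\dots,m_t)$ labels the family. The theorem of \cite{GVZ} is the case $\bm=(1,0,0,0)$. Seven of the families appear to be new. Their weights are polynomial multiples of the CBI or dual $-1$ Hahn weight, so they are analogues of Dur\'an's discrete Krall polynomials \cite{Duran1,Duran2} and of the $-1$ Krall--Jacobi polynomials \cite{VYZ}. For operators of arbitrary order, the functional is determined up to a rational modification.

The proofs use difference equations for the Stieltjes series, as in the work of Magnus \cite{Magnus}. Their singularities are followed on the tree of lattices of a two-dimensional space \cite{Serre}, by a counting argument familiar for commensurated subsets \cite{Cornulier}. Everything needed from these theories is proved below.

The plan is as follows. Section~\ref{s2} derives the equations for the Stieltjes series, and Section~\ref{s3} develops the counting argument. Section~\ref{s4} treats operators of arbitrary order. Section~\ref{s5} classifies those of second order. Section~\ref{s6} proves the converse and describes the ten families.

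\section{Dunkl shift operators}\label{s2}

This section translates the eigenvalue equation into equations of Pearson type.

Let $W$ be the infinite dihedral group generated by $s_1x=-x$ and $s_0x=-x-1$, and let $\tau x=x+1$. A \emph{Dunkl shift operator} is a finite sum
\[
L\varphi(x)=\sum_{g\in W}L_g(x)\,\varphi(gx)
\]
with rational coefficients. Its \emph{support} is the set of $g$ with $L_g\ne0$. Its \emph{order} is the largest length of such a $g$ as a word in $s_0,s_1$.

By OPs we mean monic polynomials $P_n$ of every degree $n\ge0$, together with a complex linear functional $u$ such that $u(P_nP_{n'})=0$ for $n\ne n'$ and $u(P_n^2)\ne0$. Such a functional is called quasi-definite. The $P_n$ are eigenfunctions of $L$ if and only if $L$ preserves polynomials, does not raise their degree, and is symmetric: $u(\varphi L\chi)=u(\chi L\varphi)$. We assume this throughout Sections~\ref{s2}--\ref{s5}.

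The Stieltjes series of $u$ is
\[
S(z)=u\Big(\frac1{z-x}\Big)=\sum_{n\ge0}u(x^n)z^{-n-1}.
\]
A functional is \emph{finitely supported} if a nonzero polynomial annihilates it, that is, if its series is rational. Thus $S$ is not rational. We call $u$ a \emph{rational modification} of a functional with series $F$ if $S=rF+r'$ with $r\neq0$ and $r'$ rational.

Write $\equiv$ for equality modulo polynomials. For polynomials $a,b,c$ and a reflection $s$, testing on $1/(z-x)$ gives
\begin{align}
aS\equiv(bS)\circ\tau&\iff u(a\cdot\varphi\circ\tau)=u(b\varphi)\ \text{ for all polynomials }\varphi,\label{PT}\\
cS\equiv(cS)\circ s&\iff u(ch)=0\ \text{ for all $s$-invariant polynomials }h.\label{PR}
\end{align}

\begin{lemma}\label{Lpearson}
Let $\Sigma\subset W$ be a finite set, closed under inversion, that contains the identity and the support of $L$. There are polynomials $N(z,z')$ and $\Omega(z,z')$, with $\deg N<|\Sigma|$, such that for every $g\in\Sigma$ the \emph{triple}
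\[
N_g(z)=N(z,gz),\qquad \widetilde N_g(z)=N(gz,z),\qquad \Omega_g(z)=\Omega(z,gz)
\]
satisfies
\begin{equation}\label{triple}
N_g(z)=L_g(z)\prod_{g'\in\Sigma\setminus\{g\}}(gz-g'z),\qquad N_g\,S-\widetilde N_g\,S\circ g=\Omega_g .
\end{equation}
In particular, the triples of $g$ and $g'$ agree at every point $\xi$ with $g\xi=g'\xi$.
\end{lemma}

\begin{proof}
Put $\Pi(x,y)=\prod_{g\in\Sigma}(y-gx)$ and $\Phi(H)=u\big(L_yH(x,y)|_{y=x}\big)$. The polynomial $\Pi$ is antisymmetric. The functional $\Phi$ is invariant under $x\leftrightarrow y$ and vanishes on multiples of $\Pi$. Define
\[
N(x,z')=L_y\,\frac{\Pi(x,y)-\Pi(x,z')}{y-z'}\bigg|_{y=x}.
\]
The degree bound and the first formula follow at once.

Next consider the polynomial
\[
\Delta=\frac{\Pi(x,y)-\Pi(x,z')-\Pi(z,y)+\Pi(z,z')}{(z-x)(z'-y)}.
\]
For $z'=gz$ we have $\Pi(z,z')=0$, and the numerator is
\[
[\Pi(x,y)-\Pi(x,z')]+[\Pi(x,y)-\Pi(z,y)]-\Pi(x,y).
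\]
Expand the three terms in powers of $1/z$ and apply $\Phi$, exchanging $x$ and $y$ in the second term. This gives
\[
\Phi(\Delta)=-u\Big(\frac{N(x,z')}{z-x}\Big)+u\Big(\frac{N(x,z)}{z'-x}\Big).
\]
The right side differs from $-N(z,z')S(z)+N(z',z)S(z')$ by a polynomial in $z,z'$ that does not depend on $g$.
\end{proof}

Since $S$ is not rational, $N_g$ and $\widetilde N_g=N_{g^{-1}}\circ g$ are both zero or both nonzero.

An operator of order at most two has the form considered in \cite{GVZ},
\begin{equation}\label{L}
L=\lambda_0+A(T^+-1)+B(T^--1)+C(R-1)+D(T^+R-1),
\end{equation}
where $T^\pm\varphi(x)=\varphi(x\pm1)$ and $T^+R\varphi(x)=\varphi(-x-1)$. Apply Lemma~\ref{Lpearson} with $\Sigma=\{1,\tau,\tau^{-1},s_1,s_0\}$, and write $N_\tau,N_{\tau^{-1}},N_{s_1},N_{s_0}$ as $4a,4b,4c,4d$. Then
\[
A=\frac{a(x)}{(x+1)(2x+1)},\quad B=\frac{b(x)}{x(2x-1)},\quad C=\frac{-2c(x)}{x(4x^2-1)},\quad D=\frac{d(x)}{x(x+1)(2x+1)}.
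\]
The polynomials $a,b,c,d$ have degree at most $4$. If $a_j$ is the coefficient of $x^j$ in $a$, and so on, then
\begin{equation}\label{res}
\begin{gathered}
a(-\hf)=c(-\hf),\qquad b(\hf)=c(\hf),\qquad a(-1)=d(-1),\qquad b(0)=d(0),\\
a_4=b_4,\qquad c_4=d_4 .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{pearson}
aS\equiv(bS)\circ\tau,\qquad cS\equiv(cS)\circ s_1,\qquad dS\equiv(dS)\circ s_0 .
\end{equation}

Conversely, \eqref{res} cancels the poles of $Lx^n$. Expansion at infinity then gives $Lx^n=\lambda_nx^n+\cdots$, with
\begin{equation}\label{spec}
2(\lambda_n-\lambda_0)=a_4n(n-3)+(a_3-b_3)n+(-1)^nd_4n+\big((-1)^n-1\big)\big(d_3-c_3-\tfrac32d_4\big).
\end{equation}
If $C=D=0$, then \eqref{res} makes $L$ the classical difference operator of \cite{Lancaster}. If $A=B=0$, it is the first order operator of \cite{TVZ}.

We shall also need the equation
\begin{equation}\label{wil}
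v\big(\psi(x)\varphi(x+1)\big)=v\big(\psi(-x)\varphi(x)\big)\qquad\text{for all polynomials }\varphi,
\end{equation}
where $\psi\neq0$ is a given polynomial. Call a functional \emph{odd} if it vanishes on even polynomials, and \emph{even} if it vanishes on odd ones. The even and odd parts of a solution of \eqref{wil} are solutions. For odd $v$, the equation says that $v(\psi h)=0$ whenever $h\circ s_0=h$. For even $v$, it says the same whenever $h\circ s_0=-h$.

\begin{lemma}\label{Lwilson}
\emph{(i)} If $\deg\psi\le2$, every odd solution of \eqref{wil} is finitely supported.

\emph{(ii)} Let $\psi=\prod_{i=1}^t(\gamma_i+x)$, with $t\in\{3,4\}$ and $\operatorname{Re}\gamma_i>0$. The odd solutions are the multiples of
\begin{equation}\label{wilint}
\varphi\longmapsto\int_{-i\infty}^{i\infty}\varphi(x)\sin(2\pi x)\prod_{i=1}^t\Gamma(\gamma_i-x)\Gamma(\gamma_i+x)\,dx .
\end{equation}
\end{lemma}

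\begin{proof}
(i) Let $F\ne0$ be the series of a solution. It is even and starts with a power $z^{-2n-2}$. Hence $\psi F=O(1)$, and \eqref{PR} shows that $\psi F$ is $s_0$-invariant. So $\deg\psi$ is even. A constant $\psi$ would make $F$ periodic, which is impossible.

We may therefore take $\psi=(z-r_1)(z-r_2)$. The first two terms of $\psi F$ give $r_1+r_2=n$. The function $F^*=\prod_{j=0}^n\big(z^2-(r_1-j)^2\big)^{-1}$ is then even, and $\psi F^*$ is $s_0$-invariant. So $F/F^*$ is periodic, hence constant.

(ii) The odd part of $\psi\cdot(x^2+x)^j$ has degree exactly $2j+3$, so $v(x)$ determines $v$. A shift of contour shows that \eqref{wilint} is a solution. Up to a constant, its weight is the Wilson or continuous dual Hahn weight divided by $x$. Its value on $x$ is therefore nonzero \cite[\S\S9.1, 9.3]{KLS}.
\end{proof}

\section{Singularities of the Stieltjes series}\label{s3}

In this section the roots of the polynomials $N_g$ are interpreted as the boundary of a set on which the support of $L$ acts.

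Let $G$ be the group generated by the support of $L$, and suppose that $G=W$ or $G=\langle\tau\rangle$. Put $K=\C(z)$. By \eqref{triple}, the two-dimensional space $V=K+KS$ is stable under $G$.

\subsection{Cells}

Let $\cO_\xi\subset K$ be the ring of functions regular at $\xi\in\C$. A \emph{cell at $\xi$} is a module
\[
[F]_\xi=\cO_\xi+\cO_\xi F,\qquad F\in V\setminus K .
\]
The cells contained in $[F]_\xi$ form the chain $[(z-\xi)^jF]_\xi$, $j\ge0$. The one with $j=1$ is the \emph{parent} of $[F]_\xi$. The intersection of two cells at $\xi$ is a cell. The group acts on cells by $g[F]_\xi=[F\circ g^{-1}]_{g\xi}$.

Let $\cA(F)$ be the set of all subcells of the cells $[F]_\xi$, $\xi\in\C$. If the largest cell is changed at finitely many points, the new set is again of the form $\cA(rF+r')$. Indeed, it suffices to prescribe the orders of $r$ and the principal parts of $r'$.

An element $g$ sends only finitely many cells of $\cA(F)$ outside $\cA(F)$. Let $\pi_g(F)$ be the product of $z-\xi$ over these cells, where $\xi$ is the point at which the cell lies. Checking at each point, we find that a polynomial $\varphi$ satisfies
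\begin{equation}\label{div}
\varphi F\in\C[z]+\C[z]\,F\circ g\iff \pi_g(F)\mid\varphi ,
\end{equation}
and that $\cA(\pi_g(F)F)=\cA(F)\cap g^{-1}\cA(F)$.

Write $\cA=\cA(S)$ and $\pi_g=\pi_g(S)$. By \eqref{triple} and \eqref{div},
\begin{equation}\label{spare}
\pi_g\mid N_g,\qquad\text{and}\qquad (z-\xi)\pi_g\mid N_g\ \text{ if the triple of $g$ vanishes at }\xi .
\end{equation}

Suppose that $G=W$, and let $s$ be the reflection that fixes $\xi\in\frac12\Z$. Choose an $s$-invariant $F_0\in V\setminus K$. Call the cell $[rF_0+r']_\xi$ \emph{even} or \emph{odd} according to the parity of the order of $r$ at $\xi$. This does not depend on $F_0$. A cell and its parent have opposite parities, and a cell generated by an invariant element is even.

\begin{lemma}\label{Lrefl}
Let $\pi_s^*(F)$ be whichever of $\pi_s(F)$ and $(z-\xi)\pi_s(F)$ makes the cell $[\pi^*_s(F)F]_\xi$ even. A polynomial $\varphi$ satisfies $\varphi F\equiv(\varphi F)\circ s$ if and only if $\varphi/\pi_s^*(F)$ is an $s$-invariant polynomial.
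\end{lemma}

\begin{proof}
For $F'=\pi_s(F)F$, the set $\cA(F')$ is $s$-stable. Hence $F'\circ s=\epsilon F'+r'$, where $r'$ has no poles and $\epsilon$ has neither zeros nor poles. So $\epsilon=\pm1$, and $\epsilon=1$ exactly when $[F']_\xi$ is even. This proves the ``if'' part.

Conversely, $\varphi/\pi_s^*(F)$ is invariant because $F\notin K$. By \eqref{div}, its only possible pole is a simple pole at $\xi$, and invariance excludes this.
\end{proof}

\subsection{Strings}

A \emph{string} is an orbit of $\tau$ on cells. It has one cell at each point of a class $\xi+\Z$. A cell $X\in\cA$ is a \emph{left end} if $\tau^{-1}X\notin\cA$, and a \emph{right end} if $\tau X\notin\cA$. Thus the left ends give the roots of $\pi_{\tau^{-1}}$, and the right ends give those of $\pi_\tau$. Both are finite in number.

Let $\cA^\pm$ be the union of the strings that eventually lie in $\cA$ in the direction $\pm\infty$. At each point $\xi$, the set $\cA^\pm$ consists of the subcells of one cell $\Lambda^\pm_\xi$. Put $\Lambda_\xi=\Lambda^+_\xi\cap\Lambda^-_\xi$. Strings in $\cA^+\setminus\cA^-$ are called \emph{right strings}, and those in $\cA^-\setminus\cA^+$ \emph{left strings}. There are finitely many of each.

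A point $\xi$ is \emph{regular} if $[S]_\xi$ contains $\Lambda_\xi$ and is contained in $\Lambda^+_\xi$ or in $\Lambda^-_\xi$. All but finitely many points are regular.

For the rest of this section, let $G=W$. A reflection reverses strings and changes $\cA$ by finitely many cells, so it exchanges $\cA^+$ and $\cA^-$. Right and left strings therefore form mirror pairs; let $k$ be the number of pairs. Call each of the classes $\Z$ and $\frac12+\Z$ \emph{odd} if the cells $\Lambda_\xi$ at its points are odd. Define
\[
\ell=k+(\text{number of odd classes}).
\]

\begin{lemma}\label{Lmodel}
The functional $u$ is a rational modification of an odd solution of \eqref{wil} with $\deg\psi=\ell$. Consequently $\ell\ge3$.
\end{lemma}

\begin{proof}
Order $\C$ lexicographically by real and imaginary parts. Let $\cB$ agree with $\cA^+$ at $\xi>0$ and with $\cA^-$ at $\xi<0$. At $0$, let it consist of the subcells of $\Lambda_0$ or of its parent, whichever is even.

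The set $\cB$ differs from $\cA$ by finitely many cells, so $\cB=\cA(F)$ for some $F\in V\setminus K$. After subtracting a polynomial, we have $F=O(1/z)$. Since $\cB$ is $s_1$-stable, Lemma~\ref{Lrefl} shows that $F$ is even. It is thus the series of an odd functional.

The cells of $\cB$ that $s_0$ sends outside $\cB$ lie at points $-1\le\xi<0$. There is one on each left string, and one more at $-1$ if the class $\Z$ is odd. Furthermore $[\pi_{s_0}(F)F]_{-1/2}=\Lambda_{-1/2}$. Hence $\psi=\pi^*_{s_0}(F)$ has degree $\ell$, and \eqref{wil} holds by Lemma~\ref{Lrefl} and \eqref{PR}. As $F$ is not rational, Lemma~\ref{Lwilson}(i) gives $\ell\ge3$.
\end{proof}

The next lemma shows that an odd class forces extra roots in $N_g$.

\begin{lemma}\label{Llocal}
Let $\xi$ lie in an odd class, let $s$ be the reflection that fixes $\xi$, and let $g,gs\in\Sigma$. If $\xi$ and $g\xi$ are regular, then the triple of $g$ vanishes at $\xi$.
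\end{lemma}

\begin{proof}
Put $F=S\circ g$, $X=[S]_\xi$ and $Y=[F]_\xi$. Both cells contain $\Lambda_\xi$, and each is contained in one of $\Lambda^\pm_\xi$. These two cells are exchanged by $s$. Hence $X\cap sX=Y\cap sY=\Lambda_\xi$, and $X$ is comparable under inclusion with $Y$ or with $sY$. We have
\[
N_gS-\widetilde N_gF=\Omega_g,\qquad N_{gs}S-\widetilde N_{gs}\,F\circ s=\Omega_{gs},
\]
and the two triples agree at $\xi$.

Suppose that $N_g(\xi)\ne0$. Then $X\subset Y\cap sY$, so $X=\Lambda_\xi$. Solve both equations for $S$, apply $s$ to the second, and subtract. This shows that $(S-S\circ s)/(z-\xi)$ lies in $Y$. Being invariant, it lies in $Y\cap sY=X$. Therefore the invariant element $S+S\circ s$ generates $X$. So $\Lambda_\xi$ is even, a contradiction.

Suppose that $\widetilde N_g(\xi)\neq0$. Solving for $F$ and $F\circ s$ gives in the same way $Y=\Lambda_\xi$ and $(F-F\circ s)/(z-\xi)\in X\cap sX=Y$. Again $\Lambda_\xi$ is even.

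Hence $N_g(\xi)=\widetilde N_g(\xi)=0$. Let $Z$ be the larger of two comparable cells, $X$ and $Y$ or $X$ and $sY$. Then $\Omega_g$ or $\Omega_{gs}$ lies in $(z-\xi)Z\cap K=(z-\xi)\cO_\xi$. So $\Omega_g(\xi)=0$.
\end{proof}

\section{Operators of arbitrary order}\label{s4}

We now bound the number of strings by applying the preceding results to the powers of $L$. Let $L$ be non-scalar and of any order.

Expanding $Lx^n$ at infinity shows that $\lambda_n$ is a polynomial in $n$ plus $(-1)^n$ times another polynomial. If it takes finitely many values, we may therefore normalize $L$ so that $\lambda_n=(-1)^n$. The Dunkl shift operator $Lx+xL$ then has the eigenfunctions $P_n$, with eigenvalues $2(-1)^n\beta_n$. So either $\beta_{n+2}=\beta_n$ for all $n$, or this operator has infinitely many eigenvalues.

Assume, then, that $L$ has infinitely many eigenvalues. By Lemma~\ref{Lpearson}, the operators of bounded order that are diagonal on the $P_n$ form a finite-dimensional space. Hence the powers of $L$ have unbounded order, and $G$ is infinite. After an affine change of variable, $G=W$ or $G=\langle\tau\rangle$.

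Let $G=W$. Take a power of $L$ of large order $M$, and an element $g$ of length $M$ in its support. Let $\Sigma$ consist of the $2M+1$ elements of length at most $M$. Then $N_g\ne0$ and $\deg N_g\le2M$.

On every right string, or on every left string, $g$ sends $M/2-O(1)$ cells of $\cA$ outside $\cA$. So $\deg\pi_g\ge kM/2-O(1)$. The $M$ reflections $s$ for which $gs$ is shorter than $g$ fix $M$ consecutive points of $\frac12\Z$. By Lemma~\ref{Llocal} and \eqref{spare}, each odd class gives $M/2-O(1)$ further roots of $N_g$. Thus $\ell M/2-O(1)\le2M$, and $\ell\le4$.

Lemma~\ref{Lmodel} now provides an odd solution $v$ of \eqref{wil} with $\psi=\prod_{i=1}^{\ell}(\gamma_i+x)$ and $\ell\in\{3,4\}$. Multiplying $v$ by $\gamma_i^2-x^2$ replaces $\gamma_i$ by $\gamma_i+1$. After finitely many such steps, Lemma~\ref{Lwilson}(ii) applies.

Let $G=\langle\tau\rangle$. Take a power of $L$ whose extreme shifts are $\tau^{\pm M}$, and let $\Sigma=\{\tau^j:|j|\le M\}$. Then $\deg N_{\tau^{\pm M}}\le2M$. Each left string contributes $M-O(1)$ roots to $\pi_{\tau^M}$, and each right string as many to $\pi_{\tau^{-M}}$. So there are at most two strings of each kind.

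Choose $F=O(1/z)$ such that $\cA(F)$ agrees with $\cA^+$ at $\xi\ge0$ and with $\cA^-$ at $\xi<0$. Then $\pi_{\tau^{\pm1}}(F)$ have degree at most $2$. The elements $\pi_\tau(F)F$ and $(\pi_{\tau^{-1}}(F)F)\circ\tau$ generate the same cells, so they are proportional modulo polynomials.

We have obtained the following result.

\begin{theorem}\label{T1}
Let the OPs $P_n$, with functional $u$, be eigenfunctions of a non-scalar Dunkl shift operator of any order. Then either $\beta_{n+2}=\beta_n$ for all $n$, or, after an affine change of variable, $u$ is a rational modification of one of the following:
\begin{enumerate}
\item a solution of the classical discrete Pearson equation, that is, of \eqref{PT} with nonzero $a,b$ of degree at most $2$;
\item the functional \eqref{wilint}, of continuous dual Hahn type $(t=3)$ or Wilson type $(t=4)$.
\end{enumerate}
\end{theorem}

The first alternative cannot be removed. All OPs with $\beta_n=(-1)^n\rho$, whatever the $\upsilon_n$, are eigenfunctions of the operator $\frac{x-\rho}{2x}(1-R)$ used in \cite{GVZ}.

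\section{Operators of second order}\label{s5}

This section determines the coefficients of \eqref{L} when $(A,B)\ne(0,0)$ and $(C,D)\ne(0,0)$. In this case $G=W$ and $ab\neq0$.

Let $t\in\{3,4\}$. Take \emph{pairs} $(\rho_i,\sigma_i)\in\C^2$, $1\le i\le t$, with $m_i=\sigma_i-\rho_i\in\Z$. With $(y)_n$ the Pochhammer symbol, put
\begin{align*}
c_\bm(x)&=\prod_{m_i\ge1}(\rho_i-x)_{m_i}\prod_{m_i\le0}(\sigma_i+x)_{-m_i},& p&=\deg c_\bm=\sum_i|m_i|,\\
d_\bm(x)&=\prod_{m_i\ge1}(\rho_i-x)_{m_i-1}\prod_{m_i\le0}(\sigma_i+x)_{1-m_i},& q&=\deg d_\bm=\sum_i|m_i-1|.
\end{align*}
We say that an operator \eqref{L} satisfying \eqref{res} has \emph{type} $\bm$ if
\begin{equation}\label{type}
a=\kappa\prod_{i=1}^t(\sigma_i+x),\qquad b=\kappa\prod_{i=1}^t(\rho_i-x),\qquad c=h_1c_\bm,\qquad d=h_0d_\bm ,
\end{equation}
where $\kappa\ne0$, $h_1\in\C[x^2]$ and $h_0\in\C[x^2+x]$. Checking one pair at a time gives
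\begin{equation}\label{cocycle}
\frac{a(x)}{b(x+1)}=\frac{c_\bm(-x-1)}{c_\bm(x+1)}\cdot\frac{d_\bm(x)}{d_\bm(-x-1)}.
\end{equation}

\subsection{The shift coefficients}

Let $F=rS+r'$ be the series of Lemma~\ref{Lmodel}. It satisfies $\psi(z)F(z)\equiv\psi(-z-1)F(z+1)$. Comparison with \eqref{pearson} gives
\[
\frac{a(z)}{b(z+1)}=\frac{\psi(z)\,r(z)}{\psi(-z-1)\,r(z+1)}\longrightarrow(-1)^\ell\qquad(z\to\infty).
\]
Since $a_4=b_4$ and $\ell\ge3$, it follows that $\deg a=\deg b\le\ell$.

We now prove the opposite inequality. Each right string has a left end, which is a root of $b$. Consider an odd class, and let $\xi\in\{0,\frac12\}$ belong to it. There are two cases.
\begin{itemize}
\item If $\xi$ and $\xi-1$ are regular, Lemma~\ref{Llocal} applies to $g=\tau^{-1}$. By \eqref{spare}, $b/\pi_{\tau^{-1}}$ vanishes at $\xi$. Dividing \eqref{triple} by $z-\xi$ also shows that $a/\pi_\tau$ vanishes at $\xi-1$.
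\item Otherwise, at $\xi$ or $\xi-1$, a string in $\cA^+\cap\cA^-$ leaves $\cA$, or a string outside $\cA^+\cup\cA^-$ enters $\cA$. This \emph{exceptional} string has a left end.
\end{itemize}
Thus $\deg b\ge\ell$. Hence $\deg a=\deg b=\ell=:t\in\{3,4\}$, and the roots just listed are all the roots of $b$. In particular, each right or exceptional string has exactly one left end, and no other string has any.

Each right string therefore meets $\cA$ exactly at the points $\rho_i,\rho_i+1,\dots$. Its mirror image meets $\cA$ exactly at $-\sigma_i,-\sigma_i-1,\dots$, where $\sigma_i-\rho_i\in\Z$. This defines $k$ \emph{main} pairs.

Each odd class gives one \emph{extra} pair. In the first case above it is $(\xi,1-\xi)$. In the second, $\rho_i$ and $-\sigma_i$ are the positions of the left and right ends of the exceptional string. This string lies in $\cA$ exactly on the interval $[\rho_i,-\sigma_i]$, or misses $\cA$ exactly on $[1-\sigma_i,\rho_i-1]$, and the interval contains $\xi$ or $\xi-1$. So an extra pair always satisfies
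\begin{equation}\label{extra}
\rho_i\le\xi,\ \ \sigma_i\le1-\xi\qquad\text{or}\qquad\rho_i\ge\xi,\ \ \sigma_i\ge1-\xi .
\end{equation}

We have now found $t$ roots of $a$ as well. Together with the limit above, this proves the formulas for $a$ and $b$ in \eqref{type}. Two further facts will be used.

First, main pairs satisfy
\begin{equation}\label{pinch}
\rho_i+\sigma_j\notin\{0,-1,-2,\dots\}\qquad\text{for all }i,j.
\end{equation}
Otherwise $\cA$ would contain, at the point $\rho_i$, a cell of a right string and a cell of a left string. The smaller of the two would lie in $\cA^+\cap\cA^-$, which is impossible.

Second, if $c=0$, the triple of $s_1$ is zero, so the triple of $\tau^{-1}$ vanishes at $\frac12$. Since all roots of $b$ have been accounted for, $(\frac12,\frac12)$ is then an extra pair.

\subsection{The reflection coefficients}

Put $c_*=\pi^*_{s_1}(S)$ and $d_*=\pi^*_{s_0}(S)$. By Lemma~\ref{Lrefl} and \eqref{pearson}, it suffices to show that $H_1=c_*/c_\bm$ and $H_0=d_*/d_\bm$ are polynomials, invariant under $s_1$ and $s_0$ respectively.

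Compose the two reflection equations for $S$ and compare with the shift equation. This shows that \eqref{cocycle} also holds with $c_*,d_*$ in place of $c_\bm,d_\bm$. Therefore
\[
H_1/(H_1\circ s_1)=H_0/(H_0\circ s_0).
\]
Both reflections send this function to its reciprocal. It is therefore periodic, and equal to $\pm1$.

To find the sign, let $\epsilon_i$ be the number of non-positive integers among $\rho_i,\sigma_i$. The $i$-th factor of $c_\bm$ vanishes at $0$ to an order congruent to $\epsilon_i$ modulo $2$. Now compare the chain of subcells of $[S]_0$ with that of $\Lambda_0$. A main pair accounts for $\epsilon_i$ cells of the symmetric difference. An extra pair over $\Z$ accounts for $|\epsilon_i-1|$ cells, and it is present exactly when $\Lambda_0$ is odd.

Hence the parity of $[S]_0$ is that of $\sum\epsilon_i$. By the definition of $c_*$, this is also the parity of the order of $c_*$ at $0$. So $H_1$ has even order at $0$, and the sign is $+1$.

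It remains to exclude poles. On the two strings of a main pair, the cells of $\cA$ that $s_1$ sends outside $\cA$ lie at
\[
\rho_i,\dots,\sigma_i-1\quad(m_i\ge1)\qquad\text{or}\qquad 1-\rho_i,\dots,-\sigma_i\quad(m_i\le0).
\]
For $s_0$ they lie at $\rho_i,\dots,\sigma_i-2$ or at $-\rho_i,\dots,-\sigma_i$, respectively. These are exactly the roots of the $i$-th factors of $c_\bm$ and $d_\bm$.

The poles of $H_1$ and $H_0$ are thus simple, and come from the extra pairs, of which each class has at most one. By \eqref{extra}, the roots of such a factor of $c_\bm$ lie weakly on one side of $0$. Those of the corresponding factor of $d_\bm$ lie weakly on one side of $-\frac12$. Invariance now rules out all poles. Hence $L$ has type $\bm$.

\subsection{The possible types}

The change of variable $x\mapsto-x-\frac12$ preserves the form \eqref{L}. It exchanges $a$ with $b$ and $c$ with $d$, and replaces $(\rho_i,\sigma_i)$ by $(\sigma_i-\frac12,\rho_i+\frac12)$. It thus replaces $m_i$ by $1-m_i$. We call it the \emph{mirror}.

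Suppose that $cd\ne0$. Then $p,q\le4$. If $t=3$, the degrees of $c$ and $d$ have opposite parities, so $c_4=d_4=0$ and $p,q\le3$.

If $cd=0$, the mirror lets us assume that $c=0$. Then $d_4=0$, so $q\le3$, and one pair is $(\frac12,\frac12)$. If $p>t$, the other $m_i$ must form one of
\[
(3,1,1),\qquad(2,2,1),\qquad(3,1),\qquad(2,2).
\]
Since $c=0$, the change $x\mapsto-x-1$ also preserves the form \eqref{L}. It keeps the pair $(\frac12,\frac12)$ and replaces each other pair by $(\sigma_i-1,\rho_i+1)$, hence $m_i$ by $2-m_i$. After this change, $p\le3$.

We may therefore always assume that $p,q\le t$. Up to order and the mirror, these inequalities have thirteen solutions. Ten are listed in Table~\ref{tab}. The other three are $(0,0,0)$, $(0,0,0,0)$ and $(2,2,0,0)$.

We show that these three contribute nothing further. Normalize $\kappa=1$ and $\lambda_0=0$, so that $u(L\varphi)=0$ for all $\varphi$. In all three cases $h_0$ is a constant $h$. It is nonzero, since $d=0$ would force some $m_i=1$. We shall use the identities
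\begin{equation}\label{low}
Lx^2=\frac{a-d}{x+1}-\frac{b-d}{x},\qquad Lx=2\,\frac{a-c}{2x+1}-2\,\frac{b-c}{2x-1}-Lx^2 .
\end{equation}

\medskip\noindent\emph{The types with all $m_i=0$.}
Here $b(x)=a(-x)$, $d=ha$, and $c$ is even. The even and odd parts $u_+$ and $u_-$ of $u$ both solve \eqref{wil} with $\psi=a$. So $au_-$ kills the $s_0$-invariant polynomials. By \eqref{pearson}, so does $au$, and hence so does $au_+$. As $au_+$ also kills the anti-invariant polynomials, $au_+=0$.

The polynomial $a$ has no factor $x^2-\xi^2$. Otherwise Lemma~\ref{Lwilson}(i) would apply to $(x^2-\xi^2)u_-$, and $u$ would be finitely supported. Since $u_+$ is annihilated by $a(x)$ and $a(-x)$, it is $u(1)$ times evaluation at $0$, and $a(0)=0\ne a'(0)$. From $u(c)=0$ we get $x^2\mid c$.

If $h=1$, then \eqref{low} gives $u(Lx^2)=2u(1)a'(0)\ne0$, which is impossible. So $h\neq1$, and \eqref{res} gives $a(-1)=0$. Two of the pairs are therefore $(0,0)$ and $(1,1)$. Replace them by $(0,1)$ and $(1,0)$. This leaves $a,b,d_\bm$ unchanged and multiplies $c_\bm$ by $-x^2$. Thus $L$ also has type $(1,0,0,-1)$ or $(1,0,-1)$.

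\medskip\noindent\emph{The type $(2,2,0,0)$.}
Put $e=(\rho_1-x)(\rho_2-x)$ and $f=(\rho_3+x)(\rho_4+x)$. Since $c_4=d_4$,
\[
a=e(-x-2)f(x),\qquad b=e(x)f(-x),\qquad c=h\,e(x)e(x-1),\qquad d=h\,e(x)f(x).
\]
By degree, $c$ and $d$ are constant multiples of $c_*$ and $d_*$. So, by \eqref{spare}, the triple of $s_1$ does not vanish at $\frac12$, and that of $s_0$ does not vanish at $0$.

Write $\Omega_{\tau^{-1}}=4\omega$ and $\Omega_{s_j}=4hU_j$. Substitution of \eqref{triple} verifies that
\[
e(z-1)\,\omega(z)=f(-z)\,U_1(z)+e(-z-1)\,U_0(-z).
\]
We have $U_1(0)=U_0(-\frac12)=0$. Lemma~\ref{Lpearson} gives $\omega(0)=hU_0(0)$ and $\omega(\frac12)=hU_1(\frac12)$. Setting $z=\frac12$ and $z=0$ therefore yields
\[
\big(he(-\hf)-f(-\hf)\big)U_1(\hf)=0,\qquad (h-1)\,e(-1)\,U_0(0)=0 .
\]
If $he(-\frac12)\ne f(-\frac12)$, then \eqref{res} gives $c(\pm\frac12)=0$, and the triple of $s_1$ vanishes at $\frac12$. So $he(-\frac12)=f(-\frac12)$.

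Suppose that $h\ne1$. Then \eqref{res} gives $d(0)=d(-1)=0$. Hence $U_0(0)\neq0$ and $e(-1)=0$. One pair is thus $(-1,1)$, and another is $(0,2)$ or $(0,0)$. Exchange their second entries. The operator then has type $(3,1,0,0)$ or $(2,1,1,0)$, and the latter is the mirror of $(1,0,0,-1)$.

Suppose finally that $h=1$. Then $f-e=(x+\frac12)\sum\rho_i$, and \eqref{low} gives
\[
Lx=(\rho_1+\rho_2+2)\sum\rho_i,\qquad Lx^2=2(\rho_1+\rho_2+2)f+2(\rho_3+\rho_4)e .
\]
As $u(1)\ne0$, the constant $Lx$ is zero. Put $v=eu$.
\begin{itemize}
\item If $\rho_1+\rho_2=-2$, then $e(-x-2)=e(x)$, and $v$ solves \eqref{wil} with $\psi=f$. Its odd part is finitely supported by Lemma~\ref{Lwilson}(i). Its even part is annihilated by the even polynomial $e(x-1)$, because of the equation for $c$ in \eqref{pearson}.
\item If $\sum\rho_i=0$, then $f=e$ and $Lx^2=4e$, so $v(1)=0$. By \eqref{PT}, $v$ also kills $e(-x-2)(x+1)^n-e(-x)x^n=(n+4)x^{n+1}+\cdots$ for all $n\geq0$. So $v=0$.
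\end{itemize}
In both cases $u$ would be finitely supported, a contradiction.

\medskip
The results of this section are summarized in the main theorem.

\begin{theorem}\label{T2}
Let $L$ be an operator \eqref{L} with $(A,B)\ne(0,0)$ and $(C,D)\ne(0,0)$. Suppose that $L$ has a sequence of OPs as eigenfunctions. Then, after an affine change of variable, $L$ satisfies \eqref{res} and \eqref{type}, with $\bm$ one of the ten vectors in Table~\ref{tab}. If no $2\rho_i$ is an integer, the parameters also satisfy \eqref{pinch}.
\end{theorem}

\begin{proof}
The first assertion was established in the three subsections above. If no $2\rho_i$ is an integer, there are no extra pairs, so \eqref{pinch} holds.
\end{proof}

\section{The ten families}\label{s6}

We now construct the polynomials and show that none of the ten types can be omitted.

\subsection{The orthogonality functional}

Let $L$ have type $\bm$, with $(C,D)\neq(0,0)$, and assume \eqref{pinch}. With $w$ as in \eqref{weight}, define
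\[
u_\bm(\varphi)=\int_{-i\infty}^{i\infty}\varphi(x)\,w(x)\,dx .
\]
The contour leaves the points $\rho_i,\rho_i+1,\dots$ on its right and the points $-\sigma_i,-\sigma_i-1,\dots$ on its left. The integrand decays exponentially.

The sine cancels the denominators of $A,B,C,D$. The functional equation of $\Gamma$ gives
\[
wA=(wB)\circ\tau,\qquad wC=(wC)\circ s_1,\qquad wD=(wD)\circ s_0 .
\]
In each of these substitutions, the old and new contours separate the poles of the integrand in the same way. Hence $L$ is symmetric for $u_\bm$, and $u_\bm$ satisfies \eqref{PT}.

No nonzero finitely supported functional satisfies \eqref{PT} under \eqref{pinch}. Indeed, in a class modulo $\Z$, the leftmost pole of its series would be some $\rho_i$, and the rightmost some $-\sigma_j$.

Choose integers $n_i\ge\max(0,m_i)$ such that $\gamma_i=\rho_i+n_i$ has positive real part. Put
\[
\varpi=\prod_{i=1}^t(\rho_i-x)_{n_i}(\sigma_i+x)_{n_i-m_i}.
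\]
This is $c_\bm$ times an even polynomial. The product $\varpi u_\bm$ is the functional \eqref{wilint}. In particular $u_\bm\neq0$, so $u_\bm$ is not finitely supported.

Now let $u$ be the functional of any OPs that are eigenfunctions of $L$. By the mirror we may assume that $c\ne0$. In \eqref{PT}, replace $\varphi$ by $\varphi\prod_i(\rho_i+1-x)_{n_i}(\sigma_i+x)_{n_i-m_i}$. This shows that $\varpi u$ solves \eqref{wil} with $\psi=\prod(\gamma_i+x)$.

The even part of $\varpi u$ is also a solution, and it is annihilated by $h_1$. It is zero by the remark on poles, since $\operatorname{Re}\gamma_i>0$. By Lemma~\ref{Lwilson}(ii), $\varpi u$ is a multiple of \eqref{wilint}. This conclusion does not use \eqref{pinch}.

Under \eqref{pinch}, $u$ then differs from a multiple of $u_\bm$ by a finitely supported solution of \eqref{PT}. So $u$ is a multiple of $u_\bm$.

Finally, suppose that the eigenvalues \eqref{spec} are distinct. Then $L$ has monic eigenpolynomials $P_n$ of every degree, and they are pairwise orthogonal for $u_\bm$. If $u_\bm(P_n^2)=0$, then $P_n$ annihilates $u_\bm$, which is impossible. So $u_\bm$ is quasi-definite.

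\subsection{Explicit operators}

Take $\kappa=1$ and generic $\rho_i$. In view of \eqref{cocycle}, the first four conditions in \eqref{res} reduce to
\[
h_1(\hf)=\frac{b(\frac12)}{c_\bm(\frac12)},\qquad h_0(0)=\frac{b(0)}{d_\bm(0)} .
\]
For the ten types, $h_0$ and $h_1$ have degree at most $2$, and the only remaining condition is $c_4=d_4$. One constant is left free in the first three rows of Table~\ref{tab}. In the other rows $h_0$ and $h_1$ are determined. In the last two, $c_4=d_4$ also imposes one relation on the $\rho_i$.

Put $\nu=\frac12\sum(\rho_i+\sigma_i)-\frac32$. Up to an additive constant, \eqref{spec} becomes
\[
\lambda_n=\begin{cases}
\frac12(n+\nu)^2+\frac12\theta\,(-1)^n(n+\nu),\quad \theta=d_4,& t=4,\ p\text{ even},\\[2pt]
\frac12(n+\nu)^2+\frac12\theta\,(-1)^n,\quad \theta=d_3-c_3,& t=4,\ p\text{ odd},\\[2pt]
n+\frac12\theta\,(-1)^n,\quad \theta=d_3-c_3,& t=3 .
\end{cases}
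\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{lll}
\hline
$\bm$&$(p,q)$&$\theta$\\
\hline
$(1,1,0,0)$&$(2,2)$&free (Bannai--Ito)\\
$(1,0,0,0)$&$(1,3)$&free (complementary Bannai--Ito)\\
$(1,0,0)$&$(1,2)$&free (dual $-1$ Hahn)\\
$(2,1,0,0)$&$(3,3)$&$\dfrac{(\rho_3-\frac12)(\rho_4-\frac12)}{\rho_1+\frac12}-\rho_2$\\
$(1,0,0,-1)$&$(2,4)$&$\rho_1/(\rho_4-1)$\\
$(1,0,-1)$&$(2,3)$&$\rho_1/(\rho_3-1)$\\
$(2,0,0,0)$&$(2,4)$&$-1$\\
$(2,0,0)$&$(2,3)$&$-1$\\
$(3,1,0,0)$&$(4,4)$&$\dfrac{\rho_2}{\rho_1+1}=\dfrac{(\rho_3-\frac12)(\rho_4-\frac12)}{(\rho_1+\frac12)(\rho_1+\frac32)}$\\
$(2,1,0,-1)$&$(4,4)$&$-\dfrac{\rho_2}{\rho_4-1}=-\dfrac{\rho_3-\frac12}{\rho_1+\frac12}$\\[6pt]
\hline
\end{tabular}
\caption{The ten types. The equalities in the last two rows are the relations on the parameters.}\label{tab}
\end{table}

The second row gives the operators $\mathcal D_\alpha$ of \cite{GVZ}. In the notation of that paper, the four roots of $b$ are $\rho_2$, $\rho_1+1$, $\frac12-r_1$ and $\frac12-r_2$, and $\kappa=\frac12$. The free constant corresponds to $\alpha$.

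In the eight rows where $\theta$ is not constant, $\nu$ and $\theta$ vary independently. The eigenvalues are therefore distinct outside countably many proper subvarieties of the parameter set.

For $(2,0,0,0)$ and $(2,0,0)$ we have $\lambda_{2n-1}=\lambda_{2n}$, and quasi-definiteness must be checked directly. Take $\rho_i>0$. Let $Q_n$ be the monic Wilson or continuous dual Hahn polynomial in $x^2$ with parameters $\rho_i$. Let $\widetilde Q_n$ be the one with $\rho_1$ replaced by $\rho_1+2$.

The weight $w$ is $(\rho_1+x)_2$ times that of \eqref{wilint} with $\gamma_i=\rho_i$, and $c_\bm u_\bm$ is odd. So the polynomials $Q_n$ and $c_\bm\widetilde Q_{n-1}$, both monic of degree $2n$, form a $u_\bm$-orthogonal basis with nonzero norms. Their difference has degree exactly $2n-1$. By the known norms \cite[(9.1.2), (9.3.2)]{KLS},
\[
\frac{u_\bm\big((Q_n-c_\bm\widetilde Q_{n-1})^2\big)}{u_\bm(Q_n^2)}
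=1-\frac{(n-1+\sum\rho_i)^{t-3}\prod_{j\ge2}(n+\rho_1+\rho_j)}{n\prod_{2\le i<j}(n-1+\rho_i+\rho_j)} .
\]
This is a nonconstant polynomial in $\rho_1$. Hence no Hankel determinant of $u_\bm$ vanishes identically in the parameters.

We have proved the following converse to Theorem~\ref{T2}.

\begin{theorem}\label{T3}
Let $L$ have type $\bm$, with $(C,D)\ne(0,0)$.
\begin{enumerate}
\item Under \eqref{pinch}, $L$ has OP eigenfunctions if and only if $u_\bm$ is quasi-definite, and they are then the OPs of $u_\bm$. This holds whenever the eigenvalues \eqref{spec} are distinct.
\item Without \eqref{pinch}, the functional $u$ of any OP eigenfunctions still has the weight \eqref{weight} up to point masses, in the sense that $\varpi u$ is a multiple of \eqref{wilint}.
\item Each of the ten types in Table~\ref{tab} has OP eigenfunctions for generic values of its parameters.
\end{enumerate}
\end{theorem}

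\subsection{A positive-definite family}

Let $\operatorname{Re}\alpha>0$ and $\operatorname{Re}\beta>0$, with $(\alpha+\frac14)(\beta-\frac14)$ real and nonzero. Take $\bm=(2,1,0,-1)$ and
\[
(\rho_1,\rho_2,\rho_3,\rho_4)=\big(\alpha-\tfrac14,\ \beta-\tfrac14,\ \bar\beta+\tfrac14,\ \bar\alpha+\tfrac54\big).
\]
The relation in the last row of Table~\ref{tab} holds, and so does \eqref{pinch}. On the line $x=-\frac14+iy$, the weight is a constant multiple of
\[
\cosh(2\pi y)\,\Big|\Gamma(\alpha-iy)\,\Gamma\big(\alpha+\tfrac32+iy\big)\,\Gamma(\beta-iy)\,\Gamma\big(\beta+\tfrac12+iy\big)\Big|^2 .
\]
It is positive on the whole real $y$-axis. By Theorem~\ref{T3}, its OPs are eigenfunctions of the operator \eqref{L}, \eqref{type} with $\kappa=1$ and $h_0=h_1=(\beta-\frac14)/(\bar\alpha+\frac14)$.

\section{Conclusion}

The five-term equation of the CBI polynomials belongs to a list of ten families. Together with the classical difference operators and the first order Dunkl shift operators, this list exhausts the second order Dunkl shift operators with OP eigenfunctions. At higher orders, no new weights appear beyond rational modifications, apart from the sequences with $\beta_{n+2}=\beta_n$.

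Three questions are not settled here. When \eqref{pinch} fails, which requires a parameter in $\frac12\Z$, Theorem~\ref{T2} still applies, but I have not determined which operators of the ten types have quasi-definite functionals. Finite sequences of OPs, such as the truncations in \cite{para}, were not classified. Finally, Theorem~\ref{T1} gives only a necessary condition. Deciding which rational modifications are bispectral would give the full analogue, for Dunkl shift operators, of the theorem of Castillo and Shapiro.

\end{document}
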